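\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\title[Correlation inequalities for the open exclusion process]{Correlation inequalities for the open exclusion process \\ via Al-Salam--Chihara paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the stationary measure of the asymmetric simple exclusion process with open boundaries is negatively or positively associated, for every system size and all five rates. If the current flows from the denser reservoir to the less dense one, the measure is negatively associated, also under external fields and conditioning. If the current flows the other way, the measure satisfies the FKG lattice condition. The two regimes meet exactly at the product measures. Negative association was known for the symmetric process through the strong Rayleigh property, which can fail in the asymmetric case. Our proofs rest on positive sums over Motzkin paths weighted by the recurrence coefficients of the Al-Salam--Chihara polynomials, and on an extension of the Feder--Mihail argument to measures with a fluctuating number of particles.
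\end{abstract}

\maketitle

\section{Introduction and results}

A system that carries a steady current between two reservoirs is typically correlated across its whole length. The basic example is the symmetric exclusion process on $N$ sites, coupled at unit rate to reservoirs of densities $\rho_L$ and $\rho_R$. Its stationary occupation variables satisfy
\[
\Cov(\eta_i,\eta_j)=-(\rho_L-\rho_R)^2\,\frac{i\,(N+1-j)}{N(N+1)^2},\qquad i<j,
\]
see \cite{Sp83}. Behind this sign lies a much stronger property. A probability measure on $\{0,1\}^N$ is \emph{negatively associated} if $\Cov(f,g)\le0$ for all increasing functions $f,g$ that depend on disjoint sets of coordinates. It is \emph{positively associated} if $\Cov(f,g)\ge0$ for all increasing $f,g$. Borcea, Br\"and\'en and Liggett \cite{BBL09} proved that symmetric exclusion preserves the strong Rayleigh property, which implies negative association. The open symmetric process is treated by this method in \cite{Wa11,BLV16}.

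This paper concerns the \emph{open asymmetric simple exclusion process} (ASEP) on the sites $1,\dots,N$, where $N\ge2$. A particle jumps to an empty right neighbour at rate $1$ and to an empty left neighbour at rate $q\in[0,1)$. Particles enter and leave at site $1$ at rates $\alpha>0$ and $\gamma\ge0$. They leave and enter at site $N$ at rates $\beta>0$ and $\delta\ge0$. The chain is irreducible, and we write $\mu=\mu_N$ for its stationary measure.

The measure $\mu$ has had an exact description since the work of Derrida, Evans, Hakim and Pasquier \cite{DEHP93}. There are explicit formulas for its correlation functions \cite{DE93,UW05}, and sharp approximations for large $N$ were recently found by Schmid and Yang \cite{SY26a,SY26b}. Its negative dependence properties were taken up by Br\"and\'en, Leander and Visontai \cite{BLV16}. To our knowledge, however, it has remained open when $\mu$ is negatively or positively associated. The method used for $q=1$ does not extend: the asymmetric dynamics does not preserve negative correlations \cite{Li02}, and $\mu$ need not be strongly Rayleigh (Remark~\ref{Rem_SR}). We answer both questions completely. In short, the results are the following.

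\begin{itemize}
\item \textbf{(Negative association; Theorem~\ref{Thm_NA})} If the current flows down the density gradient, then $\mu$ is negatively associated, and it remains so under external fields and conditioning.
\smallskip
\item \textbf{(Positive association; Theorem~\ref{Thm_FKG})} If the current flows up the density gradient, then $\mu$ satisfies the FKG lattice condition.
\smallskip
\item \textbf{(Sharpness; Proposition~\ref{Prop_sharp})} Both conditions are also necessary.
\end{itemize}

To state them, let $a\ge c$ and $b\ge d$ be the roots of
\begin{equation}\label{def of abcd}
\alpha z^2-(1-q-\alpha+\gamma)z-\gamma\qquad\text{and}\qquad \beta z^2-(1-q-\beta+\delta)z-\delta,
\end{equation}
respectively. Equivalently,
\begin{equation}\label{rates}
\alpha=\frac{1-q}{(1+a)(1+c)},\quad \gamma=-ac\,\alpha,\quad \beta=\frac{1-q}{(1+b)(1+d)},\quad \delta=-bd\,\beta,
\end{equation}
where $a,b\in[0,\infty)$ and $c,d\in(-1,0]$ are arbitrary. The effective densities of the reservoirs are $\rho_L=1/(1+a)$ and $\rho_R=b/(1+b)$. We set
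\begin{equation}\label{def of Theta}
\Theta:=(1-ab)(1-abcd\,q^{N-1}).
\end{equation}
The first factor has the sign of $\rho_L-\rho_R$. The second equals $1-\gamma\delta q^{N-1}/(\alpha\beta)$ and has the sign of the stationary current. Accordingly, we call $\Theta\ge0$ the \emph{downhill regime} and $\Theta\le0$ the \emph{uphill regime}. The fan region $ab<1$ is always downhill. The shock region $ab>1$ is uphill as soon as $N$ is large enough.

Write $|\eta|=\sum_i\eta_i$. For $\xi\in(0,\infty)^N$, let $\mu_\xi$ be the probability measure proportional to $\mu(\eta)\prod_i\xi_i^{\eta_i}$. By a \emph{tilt} of $\mu$ we mean a measure obtained from some $\mu_\xi$ by conditioning on the values of some, possibly none, of the coordinates.

\begin{thm}[\textbf{Negative association in the downhill regime}]\label{Thm_NA}
Suppose that $\Theta\ge0$. Then every tilt of $\mu$ is negatively associated. Moreover, under every tilt and for every $i$,
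\begin{equation}\label{diag dominance}
\sum_{j\ne i}|\Cov(\eta_i,\eta_j)|\le\Var(\eta_i).
\end{equation}
\end{thm}

In the terminology of Pemantle \cite{Pe00}, the first assertion says that $\mu$ is CNA+.

\begin{thm}[\textbf{Positive association in the uphill regime}]\label{Thm_FKG}
Suppose that $\Theta\le0$. Then $\mu$ satisfies the lattice condition
\begin{equation}\label{lattice}
\mu(\eta\vee\eta')\,\mu(\eta\wedge\eta')\ge\mu(\eta)\,\mu(\eta'),\qquad \eta,\eta'\in\{0,1\}^N.
\end{equation}
Hence, by the FKG inequality \cite{FKG71}, every tilt of $\mu$ is positively associated.
\end{thm}

\begin{prop}[\textbf{Sharpness of the dichotomy}]\label{Prop_sharp}
The measure $\mu$ is a product measure if and only if $\Theta=0$. It is negatively associated if and only if $\Theta\ge0$, and positively associated if and only if $\Theta\le0$.
\end{prop}

\begin{rem}[Failure of the strong Rayleigh property]\label{Rem_SR}
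Take $N=3$, $q=\gamma=\delta=0$, $\alpha=1$ and $\beta=1/5$, so that $\Theta=1$. Up to a constant, the generating polynomial of $\mu$ is
\[
Z=1+7\xi_1+6\xi_2+5\xi_3+31\xi_1\xi_2+30\xi_1\xi_3+25\xi_2\xi_3+125\xi_1\xi_2\xi_3 .
\]
One finds $\partial_1Z\,\partial_3Z-Z\,\partial_1\partial_3Z=5+25\xi_2+25\xi_2^2$, which is negative at $\xi_2=-1/2$. For a strongly Rayleigh measure this difference is nonnegative at all real points \cite{BBL09}.
\end{rem}

\begin{rem}[Concentration]
Let $\Theta\ge0$ and let $f$ be $1$-Lipschitz for the Hamming distance. Then, whatever the rates,
\[
\mu(|f-\EE f|\ge t)\le 2e^{-t^2/(2N)}.
\]
This follows by the argument of \cite{GV18}. Fix $\eta_1,\dots,\eta_{i-1}$. By Theorem~\ref{Thm_NA}, the laws of $(\eta_j)_{j>i}$ given $\eta_i=0$ and given $\eta_i=1$ admit a monotone coupling, whose mean Hamming distance is at most $1$ by \eqref{diag dominance}. Thus each increment of the Doob martingale of $f$ lies in an interval of length $2$, and the Azuma--Hoeffding inequality applies.
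\end{rem}

\begin{rem}[Weak asymmetry]
Fix the boundary rates with $\gamma\delta>\alpha\beta$, and let $q=e^{-\lambda/N}$ with $\lambda>0$. Then $ab\to\gamma\delta/(\alpha\beta)$. For large $N$, the measure $\mu$ is therefore negatively associated if $\lambda<\log(\gamma\delta/\alpha\beta)$, and positively associated if $\lambda>\log(\gamma\delta/\alpha\beta)$.

Corwin and Knizel \cite{CK24} construct stationary measures of the open KPZ equation as weak limits of the height function, with $q=e^{-2/\sqrt N}$, $a=q^u$, $b=q^v$ and $c=d=-q$. Both kinds of association pass to sums over disjoint blocks and to weak limits. Under these measures, the increments over disjoint intervals are therefore negatively associated if $u+v\ge0$, and positively associated if $u+v\le0$.
\end{rem}

Our approach shares its use of weighted Motzkin paths with the one that Byun, Jung and Oh \cite{BJO25} used for the spectral moments of the Al-Salam--Carlitz ensemble. They read a $q$-deformed three-term recurrence as a weight on Motzkin paths, label the steps, and extract information from the resulting positive sum. Here the recurrence is that of the Al-Salam--Chihara polynomials. In the downhill regime the path sum converges, and we use it to compare the laws of the height of the path. In the uphill regime it diverges. There we label the steps and sum out the starting height, which gives a new positive sum near the two ends of the regime. A recursion in $N$ then covers the rest.

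\subsection*{Organisation of the paper}
Section~\ref{Section_Prelim} sets up the path representation of $\mu$ and the recursions that follow from it. Theorem~\ref{Thm_NA} is proved in Section~\ref{Section_NA}. Theorem~\ref{Thm_FKG} and Proposition~\ref{Prop_sharp} are proved in Section~\ref{Section_FKG}.

\section{Preliminaries}\label{Section_Prelim}

By the Markov chain tree theorem, $\mu(\eta)$ is a positive rational function of $(q,a,b,c,d)$ without poles on the parameter set. It therefore suffices to prove our inequalities on a dense subset of each regime. We call the parameters \emph{generic} if $q,\gamma,\delta>0$.

We use two symmetries. The map $\eta_i\mapsto1-\eta_{N+1-i}$ exchanges $(a,c)$ with $(b,d)$. For generic parameters, the reflection $\eta_i\mapsto\eta_{N+1-i}$, together with the division of all rates by $q$, gives an open ASEP with asymmetry $1/q>1$. By \eqref{def of abcd}, it acts on the parameters as
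\begin{equation}\label{reflection}
(q,a,b,c,d)\mapsto(1/q,\,1/b,\,1/a,\,1/d,\,1/c),
\end{equation}
and so it inverts $abcd\,q^{N-1}$. Now $\Theta\ge0$ means that $ab\le1$ or $abcd\,q^{N-1}\ge1$. Up to reflection and limits, the downhill regime thus consists of two cases:
\begin{itemize}
\item[(I)] $0<q<1$, \ $a,b>0$, \ $c,d\in(-1,0)$ \ and \ $ab<1$;
\item[(II)] $q>1$, \ $a,b>0$, \ $c,d<-1$ \ and \ $abcd\,q^{N-1}<1$.
\end{itemize}

\subsection{Al-Salam--Chihara paths}

The monic Al-Salam--Chihara polynomials with parameters $c,d$ satisfy
\[
xQ_h=Q_{h+1}+(c+d)q^hQ_h+(1-q^h)(1-cdq^{h-1})Q_{h-1}.
\]
For $h\ge0$, put
\[
[h]=\frac{1-q^h}{1-q},\quad X_h=\frac{1+cq^h}{1-q},\quad Y_h=\frac{1+dq^h}{1-q},\quad L_h=\frac{1-cdq^h}{1-q},\quad \pi_h=\prod_{k=0}^{h-1}\frac{L_k}{[k+1]}.
\]
Except for $[0]$, these numbers are positive in both cases (I) and (II). Define bidiagonal matrices $D,E$, a row vector $W$ and a column vector $V$ by
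\begin{gather*}
D_{h,h}=Y_h,\qquad D_{h,h+1}=[h+1],\qquad E_{h,h}=X_h,\qquad E_{h+1,h}=L_h,\\
W_h=a^h,\qquad V_h=\pi_hb^h.
\end{gather*}
Then $(1-q)(D+E)-2$ is a Jacobi matrix for the recurrence above.

As in the theory of Flajolet and Viennot \cite{Fl80,Vi83}, products of these matrices are sums over Motzkin paths. A \emph{path} is a triple $(m,\eta,\zeta)$ with $m\in\mathbb Z$ and $\eta,\zeta\in\{0,1\}^N$ whose heights
\[
h_x=m+\sum_{y\le x}(\eta_y-\zeta_y),\qquad 0\le x\le N,
\]
are nonnegative. Its $x$-th step is North-East if $(\eta_x,\zeta_x)=(1,0)$, South-East if $(\eta_x,\zeta_x)=(0,1)$, and East otherwise. For $\sigma,\tau\in\{0,1\}$ and $h\in\mathbb Z$, set
\begin{equation}\label{def of g}
k_{\sigma\tau}=|c|\Big(\frac q{|c|}\Big)^{\sigma}\Big(\frac{|d|}q\Big)^{\tau},\qquad
g_{\sigma\tau}(h)=\begin{cases}1-k_{\sigma\tau}q^h&\text{if } h\ge0 \text{ and } h+\sigma-\tau\ge0,\\ 0&\text{otherwise.}\end{cases}
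\end{equation}
The nonzero numbers $g_{\sigma\tau}(h)/(1-q)$ are the entries $D_{h,h+1-\tau}$ for $\sigma=1$, and $E_{h,h-\tau}$ for $\sigma=0$. The weight of a path is
\begin{equation}\label{def of wt}
\wt(m,\eta,\zeta)=a^{h_0}\,\pi_{h_N}b^{h_N}\prod_{x=1}^N\frac{g_{\eta_x\zeta_x}(h_{x-1})}{1-q}.
\end{equation}

The next lemma is a form of the representation of Enaud and Derrida \cite{ED04}, see also \cite{BLD23}. We include the short verification.

\begin{lem}\label{Lem_paths}
In cases \textup{(I)} and \textup{(II)}, $\mu(\eta)$ is proportional to
\begin{equation}\label{path sum}
W\prod_{x=1}^N\big(\eta_xD+(1-\eta_x)E\big)\,V=\sum_{m,\zeta}\wt(m,\eta,\zeta),
\end{equation}
and the terms of this sum decay exponentially in $m$.
\end{lem}

\begin{proof}
In case (I) the entries of $D,E$ and the numbers $\pi_h$ are bounded, so the terms are $O((ab)^m)$. In case (II) they are $O(q^h)$ and $O((cd/q)^h)$ respectively, so the terms are $O((abcd\,q^{N-1})^m)$. Shorter products converge as well.

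By the matrix ansatz \cite{DEHP93}, the left-hand side of \eqref{path sum} is stationary provided that
\begin{equation}\label{DEHP}
DE-qED=D+E,\qquad W(\alpha E-\gamma D)=W,\qquad (\beta D-\delta E)V=V.
\end{equation}
Write $(1-q)D=1+\mathsf d$ and $(1-q)E=1+\mathsf e$. By \eqref{rates}, these relations become
\[
\mathsf d\mathsf e-q\,\mathsf e\mathsf d=1-q,\qquad W(\mathsf e+ac\,\mathsf d)=(a+c)W,\qquad (\mathsf d+bd\,\mathsf e)V=(b+d)V.
\]
The off-diagonal entries of $\mathsf d\mathsf e-q\,\mathsf e\mathsf d$ vanish, and its $h$-th diagonal entry is
\[
(1-q)cdq^{2h}+(1-q^{h+1})(1-cdq^h)-q(1-q^h)(1-cdq^{h-1})=1-q .
\]
The second relation reads $cq^h+a(1-cdq^h)+acdq^h+c(1-q^h)=a+c$. The third is the same identity with $(a,c)$ and $(b,d)$ exchanged.
\end{proof}

\subsection{Recursions in the system size}

In this subsection $0\le q<1$ and $N\ge1$, and $\mu_0$ is the unit mass on the empty word. A superscript indicates a change of one parameter. The relation \eqref{rec J} below goes back to \cite{Li75,DEHP93}. Shifts of the boundary parameters by $q$ also underlie the theory of Bernoulli shock measures, see \cite{NS24}.

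\begin{lem}\label{Lem_rec}
There are constants $J,\kappa,\kappa'$ such that for all $w\in\{0,1\}^{N-1}$,
\begin{align}
\alpha\mu_N(0w)-\gamma\mu_N(1w)&=J\mu_{N-1}(w)=\beta\mu_N(w1)-\delta\mu_N(w0),\label{rec J}\\
a\mu_N(1w)-\mu_N(0w)&=\kappa\,\mu_{N-1}^{a\to aq}(w),\label{rec a}\\
\mu_N(0w)-c\mu_N(1w)&=\kappa'\mu_{N-1}^{c\to cq}(w).\label{rec c}
\end{align}
The constant $J$ is the stationary current. For generic parameters, $J$ has the sign of $1-abcd\,q^{N-1}$ and $\kappa$ has the sign of $ab-1$.
\end{lem}

\begin{proof}
Summing over $w$ determines the constants as rational functions of the parameters. With $\varrho=\mu_N(\eta_1=1)$, we must have
\[
J=\alpha-(\alpha+\gamma)\varrho,\qquad \kappa=(1+a)\varrho-1 .
\]
The three relations are then identities of rational functions, so it suffices to check them in case (I). There \eqref{rec J} follows from \eqref{DEHP}. The relation \eqref{rec a} holds because $D,E,V$ do not involve $a$, and
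\[
\big(W(aD-E)\big)_h=\frac{(1+c)(ad-1)}{1-q}\,(aq)^h .
\]
The rates are symmetric in $a$ and $c$, so exchanging these two variables in \eqref{rec a} gives \eqref{rec c}.

Raising $b$ lowers $\beta$ and raises $\delta$. By the basic monotone coupling, $\varrho$ is increasing in $b$. The increase is strict, since a discrepancy created at site $N$ reaches site $1$ with positive probability. Hence $\kappa$ is strictly increasing and $J$ is strictly decreasing in $b$. If $ab=1$, the Bernoulli measure of density $\rho_L$ is stationary, so $\kappa=0$. If $abcd\,q^{N-1}=1$, the product measure with odds $\alpha q^{1-i}/\gamma$ at site $i$ is reversible, so $J=0$.
\end{proof}

\section{Combinatorics for negative association}\label{Section_NA}

The main step towards Theorem~\ref{Thm_NA} is the following pair of covariance inequalities. Throughout Subsections~\ref{Subsec_order} and~\ref{Subsec_cov} we assume (I) or (II).

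\begin{prop}\label{Prop_cov}
In cases \textup{(I)} and \textup{(II)}, every measure $\mu_\xi$ satisfies
\begin{equation}\label{two covs}
\Cov(\eta_i,\eta_j)\le0\quad(i\ne j),\qquad \Cov(\eta_i,|\eta|)\ge0 .
\end{equation}
\end{prop}

\subsection{Comparison of height distributions}\label{Subsec_order}

Put $r=X_0$, $s=Y_0$ and $\ell=L_0$. Then
\begin{equation}\label{affine}
X_h=[h]+rq^h,\quad Y_h=[h]+sq^h,\quad L_h=[h]+\ell q^h,\quad \ell=r+s-(1-q)rs .
\end{equation}
Note that $\ell\ge\max(r,s)$, because $\ell-r=-cs$ and $\ell-s=-dr$. For $\xi>0$, let $T_\xi=\xi D+E$. It acts on row vectors by
\[
(wT_\xi)_h=B_hw_{h-1}+M_hw_h+L_hw_{h+1},\qquad B_h=\xi[h],\quad M_h=\xi Y_h+X_h,
\]
where $w_{-1}=0$.

\begin{lem}\label{Lem_coeff}
Let each of $F,G$ be one of the sequences $B,M,L$. Then
\begin{align}
F_{h-1}G_{h+1}+F_{h+1}G_{h-1}&\le2F_hG_h&&(h\ge1),\label{coeff 1}\\
B_{h+1}L_h&\le M_hM_{h+1}&&(h\ge0),\label{coeff 2}\\
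B_{h+1}L_{h-1}&\le M_h^2&&(h\ge1).\label{coeff 3}
\end{align}
\end{lem}

\begin{proof}
By bilinearity, it suffices to check \eqref{coeff 1} for $F_h=(1-kq^h)/(1-q)$ and $G_h=(1-k'q^h)/(1-q)$ with $k,k'\ge0$. The right-hand side then exceeds the left by $(k+k')q^{h-1}$.

For \eqref{coeff 2}, we have $M_hM_{h+1}\ge\xi(X_hY_{h+1}+X_{h+1}Y_h)$, and by \eqref{affine},
\[
X_hY_{h+1}+X_{h+1}Y_h-[h+1]L_h=[h][h+1]+(r+s)q^{h+1}[h]+rs\,q^h(1+q^{h+1}).
\]

For \eqref{coeff 3}, since $M_h^2\ge4\xi X_hY_h$, it suffices to show that $[h+1]L_{h-1}\le4X_hY_h$. If $q>1$, then $[h+1]\le2q[h]$, and so
\[
[h+1]L_{h-1}=[h+1][h-1]+(r+s)q^{h-1}[h+1]+rs\,q^{h-1}(q^{h+1}-1)\le2X_hY_h .
\]
If $q<1$, we may assume by symmetry that $|c|\le|d|$. Then $[h+1]\le2[h]\le2Y_h$. Also $1-cdq^{h-1}\le1-c^2q^{2h}\le2(1+cq^h)$, which means that $L_{h-1}\le2X_h$.
\end{proof}

For positive sequences, write $w\preceq w'$ if $w'_h/w_h$ is nondecreasing in $h$. Splitting a step according to the value of $\zeta_x$ gives $wT_\xi=w^\uparrow+w^\downarrow$, where
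\[
w^\uparrow_h=\xi[h]w_{h-1}+X_hw_h,\qquad w^\downarrow_h=\xi Y_hw_h+L_hw_{h+1}.
\]

\begin{lem}\label{Lem_order}
Let $w,w'$ be positive sequences.
\begin{enumerate}
\item[(a)] If $w\preceq w'$, then $wT_\xi\preceq w'T_\xi$.
\item[(b)] If $w$ is log-concave, then so is $wT_\xi$.
\item[(c)] If $w$ is log-concave, then $wE\preceq wD$ and $w^\downarrow\preceq w^\uparrow$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In a nonnegative tridiagonal matrix, a $2\times2$ minor can be negative only if it is a principal minor on two consecutive indices. For $T_\xi$ this is excluded by \eqref{coeff 2}. The claim follows from the Cauchy--Binet formula.

(b) Put $u=wT_\xi$ and let $h\ge1$. Expand $u_h^2-u_{h-1}u_{h+1}$, and group the products $w_iw_j$ according to $i+j$. We use $w_{i-1}w_{j+1}\le w_iw_j$ for $i\le j$. Write $F,F_\pm$ for $F_h,F_{h\pm1}$. The groups with $i+j=2h-2,\,2h-1,\,2h+1,\,2h+2$ are at least
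\begin{gather*}
(B^2-B_-B_+)w_{h-1}^2,\qquad (2BM-B_-M_+-M_-B_+)w_{h-1}w_h,\\
(2ML-M_-L_+-L_-M_+)w_hw_{h+1},\qquad (L^2-L_-L_+)w_{h+1}^2,
\end{gather*}
respectively. The group with $i+j=2h$ is at least
\begin{multline*}
(M^2-L_-B_+)(w_h^2-w_{h-1}w_{h+1})\\
+\big((M^2-M_-M_+)+(2BL-B_-L_+-L_-B_+)\big)w_{h-1}w_{h+1}.
\end{multline*}
All of these are nonnegative by \eqref{coeff 1} and \eqref{coeff 3}.

(c) Let $(p,p')$ be $(s,r)$ or $(r,s)$. For $x,y>0$, set
\[
\Phi_h(x,y)=\frac{[h]/x+[h]+pq^h}{[h]+p'q^h+yL_h}.
\]
This is nonincreasing in $x$ and in $y$. In terms of $t=[h]/q^h$, which increases with $h$,
\[
\Phi_h(x,x)=\frac{(1+1/x)\,t+p}{(1+x)\,t+p'+x\ell}.
\]
The right-hand side is nondecreasing in $t$, since $p'+x\ell\ge xp$. Hence, for any positive nonincreasing sequence $(x_h)$,
\[
\Phi_h(x_{h-1},x_h)\le\Phi_h(x_h,x_h)\le\Phi_{h+1}(x_h,x_h)\le\Phi_{h+1}(x_h,x_{h+1}),
\]
where the first argument of $\Phi_0$ plays no role. Now let $x_h=w_{h+1}/w_h$. We have
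\[
\frac{(wD)_h}{(wE)_h}=\Phi_h(x_{h-1},x_h),\qquad \frac{w^\uparrow_h}{w^\downarrow_h}=\frac1\xi\,\Phi_h\Big(\frac{x_{h-1}}\xi,\frac{x_h}\xi\Big),
\]
with $(p,p')=(s,r)$ in the first formula and $(r,s)$ in the second. Both ratios are therefore nondecreasing.
\end{proof}

There is a mirror version for column vectors. Let $D^*,E^*$ be the matrices $D,E$ with $c$ and $d$ exchanged. To a column vector $v$ we associate the row vector $\tilde v_h=v_h/\pi_h$. Since $\pi_hL_h=\pi_{h+1}[h+1]$, we have
\begin{equation}\label{mirror}
\widetilde{Dv}=\tilde v\,E^*,\qquad \widetilde{Ev}=\tilde v\,D^*,\qquad \widetilde V_h=b^h .
\end{equation}
Reading a path from the right thus exchanges particles with holes, and $(a,c)$ with $(b,d)$.

\subsection{Proof of Proposition~\ref{Prop_cov}}\label{Subsec_cov}

By Lemma~\ref{Lem_paths}, $\mu_\xi$ is the law of $\eta$ under the probability measure $\PP$ on paths proportional to $\wt(m,\eta,\zeta)\prod_x\xi_x^{\eta_x}$. For a site $i$, put
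\[
w^{(i)}=WT_{\xi_1}\cdots T_{\xi_{i-1}},\qquad v^{(i)}=T_{\xi_{i+1}}\cdots T_{\xi_N}V .
\]
By Lemma~\ref{Lem_order} and \eqref{mirror}, the sequences $w^{(i)}$ and $\tilde v^{(i)}$ are log-concave, and
\begin{equation}\label{two orders}
w^{(i)}E\preceq w^{(i)}D,\qquad Dv^{(i)}\preceq Ev^{(i)}.
\end{equation}

\emph{Step 1: two sites.} Let $i<j$ and $S=T_{\xi_{i+1}}\cdots T_{\xi_{j-1}}$. Put
\[
u^0=w^{(i)}ES,\qquad u^1=w^{(i)}DS,\qquad z^0=Ev^{(j)},\qquad z^1=Dv^{(j)}.
\]
Then $u^0\preceq u^1$ and $z^1\preceq z^0$, by \eqref{two orders} and Lemma~\ref{Lem_order}(a). The covariance of $\eta_i$ and $\eta_j$ is a positive multiple of
\[
(u^0z^0)(u^1z^1)-(u^0z^1)(u^1z^0)=\sum_{h<k}(u^0_hu^1_k-u^0_ku^1_h)(z^0_hz^1_k-z^0_kz^1_h)\le0 .
\]
This is the first inequality in \eqref{two covs}. From now on we fix $i$, and write $w=w^{(i)}$ and $v=v^{(i)}$.

\emph{Step 2: heights and particle numbers.} We claim that
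\[
\phi(h)=h-\EE\Big[\sum_{x<i}\eta_x\,\Big|\,h_{i-1}=h\Big],\qquad \psi(h)=h+\EE\Big[\sum_{x>i}\eta_x\,\Big|\,h_i=h\Big]
\]
are nondecreasing. Fix $t\ge1$, and write $u^\sharp_h=t^hu_h$. If $u$ is positive and log-concave and $u'\preceq u^\sharp$, then
\[
u'T_{t\xi}\preceq u^\sharp T_{t\xi}=(u^\uparrow+tu^\downarrow)^\sharp\preceq(u^\uparrow+u^\downarrow)^\sharp=(uT_\xi)^\sharp,
\]
by parts (a) and (c) of Lemma~\ref{Lem_order}. Since $W\preceq W^\sharp$, induction gives
\[
w(t):=WT_{t\xi_1}\cdots T_{t\xi_{i-1}}\preceq w^\sharp .
\]
Thus $h\log t+\log w_h-\log w(t)_h$ is nondecreasing in $h$. It vanishes at $t=1$, and its derivative in $t$ there is $\phi(h)$. This proves the claim for $\phi$. By \eqref{mirror}, the same argument shows that $h-\EE[\sum_{x>i}(1-\eta_x)\,|\,h_i=h]$ is nondecreasing, which is the claim for $\psi$.

\emph{Step 3: reduction to one step.} Let $\PP_\sigma$ and $\EE_\sigma$ refer to conditioning on $\eta_i=\sigma$. The heights have exponential tails by Lemma~\ref{Lem_paths}. By the Markov property of the path,
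\[
\EE_\sigma|\eta|=\sigma-\EE_\sigma\phi(h_{i-1})+\EE_\sigma\psi(h_i)-\EE_\sigma[h_i-h_{i-1}].
\]
The law of $h_{i-1}$ is proportional to $w_h(Dv)_h$ under $\PP_1$, and to $w_h(Ev)_h$ under $\PP_0$. By \eqref{two orders}, $h_{i-1}$ is stochastically smaller under $\PP_1$. Likewise, $h_i$ is stochastically larger under $\PP_1$. By Step 2,
\begin{equation}\label{theta bound}
\EE_1|\eta|-\EE_0|\eta|\ge1-\PP_1(h_i>h_{i-1})-\PP_0(h_i<h_{i-1}).
\end{equation}

\emph{Step 4: the four kinds of step.} Let
\[
p_h=w_hv_h,\qquad x_h=\frac{w_{h+1}}{w_h},\qquad y_h=\frac{\tilde v_{h+1}}{\tilde v_h}.
\]
Apart from a factor $\xi_i^\sigma$, the total weight $H_{\sigma\tau}$ of the paths with $(\eta_i,\zeta_i)=(\sigma,\tau)$ is
\[
H_{00}=\sum_hp_hX_h,\quad H_{11}=\sum_hp_hY_h,\quad H_{10}=\sum_hp_hL_hy_h,\quad H_{01}=\sum_hp_hL_hx_h .
\]
The right-hand side of \eqref{theta bound} is nonnegative if and only if $H_{10}H_{01}\le H_{00}H_{11}$.

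Put $A=\sum_hp_h[h]$ and $C=\sum_hp_hq^h$, which are finite. The sequences $x$ and $y$ are nonincreasing, and $p_hL_hx_hy_h=p_{h+1}[h+1]$. Hence Chebyshev's sum inequality gives
\[
H_{10}H_{01}\le\Big(\sum_hp_hL_h\Big)\Big(\sum_hp_hL_hx_hy_h\Big)=(A+\ell C)A .
\]
On the other hand, $H_{00}H_{11}=(A+rC)(A+sC)$ by \eqref{affine}, and so
\[
H_{00}H_{11}-(A+\ell C)A=rs\,C\big(C+(1-q)A\big)=rs\,C\sum_hp_h\ge0 .
\]
Therefore $\EE_1|\eta|\ge\EE_0|\eta|$, which is the second inequality in \eqref{two covs}. \qed

\subsection{Proof of Theorem~\ref{Thm_NA}}

Feder and Mihail \cite{FM92} showed that conditional negative correlation implies negative association when $|\eta|$ is constant, see also \cite{Pe00,KN10}. The next lemma replaces that assumption by the second inequality in \eqref{two covs}. The last two steps of its proof are theirs.

\begin{lem}\label{Lem_FM}
Let $\mathcal C$ be a class of fully supported probability measures on finite cubes $\{0,1\}^I$. Suppose that $\mathcal C$ is closed under conditioning on a coordinate, and that every member satisfies \eqref{two covs}. Then every member is negatively associated.
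\end{lem}

\begin{proof}
We prove three statements, each by induction on $|I|$. All are trivial for $|I|=1$, so let $|I|\ge2$. We use the identity
\begin{equation}\label{total cov}
\Cov(f,g)=\EE\Cov(f,g\,|\,\eta_e)+\frac{\Cov(f,\eta_e)\Cov(g,\eta_e)}{\Var(\eta_e)} .
\end{equation}

\emph{If $f$ is increasing, then $\Cov(f,|\eta|)\ge0$.} Put $c_e=\Cov(f,\eta_e)$ and $\theta_e=\Cov(\eta_e,|\eta|)/\Var(\eta_e)$. By \eqref{two covs}, we have $0\le\theta_e\le1$. By \eqref{total cov} and the induction hypothesis,
\[
\sum_{k\in I}c_k\ge\theta_ec_e\qquad\text{for every } e\in I.
\]
If all $c_k$ were negative, we would have $\sum_kc_k<c_e\le\theta_ec_e$, a contradiction. Hence $c_e\ge0$ for some $e$, and then $\sum_kc_k\ge0$.

\emph{If $f$ is increasing and does not depend on $\eta_i$, then $\Cov(f,\eta_i)\le0$.} Apply the first statement to the measure conditioned on $\eta_i=1$. It gives $e\ne i$ with $f_{11}\ge f_{10}$, where $f_{\sigma\tau}=\EE[f\,|\,\eta_i=\sigma,\eta_e=\tau]$. By the induction hypothesis, $f_{1\tau}\le f_{0\tau}$. By \eqref{two covs}, the numbers $p_\sigma=\PP(\eta_e=1\,|\,\eta_i=\sigma)$ satisfy $p_1\le p_0$. Therefore
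\[
p_1f_{11}+(1-p_1)f_{10}\le p_0f_{11}+(1-p_0)f_{10}\le p_0f_{01}+(1-p_0)f_{00},
\]
that is, $\EE[f\,|\,\eta_i=1]\le\EE[f\,|\,\eta_i=0]$.

\emph{If $f,g$ are increasing and depend on disjoint sets of coordinates, then $\Cov(f,g)\le0$.} By the first statement, there is $e$ with $\Cov(f,\eta_e)\ge0$. If $f$ does not depend on $\eta_e$, the second statement forces $\Cov(f,\eta_e)=0$. Otherwise $g$ does not depend on $\eta_e$, and so $\Cov(g,\eta_e)\le0$. In both cases the last term of \eqref{total cov} is nonpositive. The first term is nonpositive by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_NA}]
By Proposition~\ref{Prop_cov}, reflection and continuity, \eqref{two covs} holds for every $\mu_\xi$ whenever $\Theta\ge0$. Letting some of the $\xi_x$ tend to $0$ or $\infty$ shows that it holds for every tilt. Lemma~\ref{Lem_FM} now gives negative association, and \eqref{diag dominance} follows at once from \eqref{two covs}.
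\end{proof}

\section{Analysis of the uphill regime}\label{Section_FKG}

We use two standard facts on positive functions on a cube, see \cite{KR80}. First, the lattice condition holds if it holds for each pair of coordinates with all the others fixed. Second, it is preserved by summing over a coordinate. It is clearly also preserved by multiplication by positive functions of one coordinate, and by the two symmetries of Section~\ref{Section_Prelim}.

\subsection{Labelled paths}

We first treat the two ends of the uphill regime, under the assumption
\begin{equation}\label{strong contact}
0<q<1,\qquad a,b>0,\qquad c,d\in(-1,-q].
\end{equation}
The idea of reaching the shock region by summing out the starting height comes from the work on two-layer representations \cite{BLD23,Br24}. A probabilistic description of the resulting weights, by birth--death chains, is used in \cite{SY26c}. What we need is a description as the exponential moment of a maximum.

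\begin{lem}\label{Lem_ends}
Assume \eqref{strong contact}. If $1<ab\le1/q$, or if $q\le abcd\,q^{N-1}<1$, then $\mu$ satisfies the lattice condition.
\end{lem}

\begin{proof}
By continuity, we may assume that the inequalities in the hypothesis are strict. We begin with the case $1<ab<1/q$.

\emph{Step 1: distribution functions.} Let $\pi_\infty=\lim_h\pi_h\in(0,\infty)$. Set $G^x_{\sigma\tau}=g_{\sigma\tau}$ for $x<N$, and
\[
G^N_{\sigma\tau}(h)=g_{\sigma\tau}(h)\,\frac{\pi_{h+\sigma-\tau}}{\pi_\infty},
\]
which we take to be zero when $g_{\sigma\tau}(h)=0$. These functions vanish for $h<0$ and equal $1+O(q^h)$ as $h\to\infty$. We claim that
\begin{equation}\label{interlace}
G^x_{0\tau}(h)\le G^x_{1\tau}(h)\le G^x_{0\tau}(h+1),\qquad h\in\mathbb Z .
\end{equation}
For $x<N$ this follows from \eqref{def of g}, because $k_{1\tau}/k_{0\tau}=q/|c|\in[q,1]$. For $x=N$ and $h\ge0$, we have $\pi_\infty G^N_{\sigma\tau}(h)=\pi_h(1-\hat k_{\sigma\tau}q^h)$, where
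\[
\hat k_{00}=|c|,\qquad \hat k_{10}=cd,\qquad \hat k_{01}=1,\qquad \hat k_{11}=|d| .
\]
The first inequality in \eqref{interlace} holds since $\hat k_{1\tau}\le\hat k_{0\tau}$. The second holds since, for all $k,k'\in[cd,1]$,
\[
\pi_h(1-kq^h)\le\pi_h(1-cdq^h)=\pi_{h+1}(1-q^{h+1})\le\pi_{h+1}(1-k'q^{h+1}).
\]
In particular, each $G^x_{\sigma\tau}$ is a distribution function on $\mathbb Z$.

\emph{Step 2: labels.} Give the steps independent labels $U_1,\dots,U_N$, uniform on $(0,1)$. For given $\zeta$, put
\begin{gather*}
K_x^\sigma=\min\{h:G^x_{\sigma\zeta_x}(h)\ge U_x\},\\
\mathcal M_x=K_x^{\eta_x}-\sum_{y<x}(\eta_y-\zeta_y),\qquad \mathcal M(\eta,\zeta)=\max_{1\le x\le N}\mathcal M_x .
\end{gather*}
Thus $\mathcal M$ is the lowest starting height from which every step begins at or above its threshold $K_x^{\eta_x}$, and
\[
\PP(\mathcal M\le m)=\prod_{x=1}^NG^x_{\eta_x\zeta_x}(h_{x-1}).
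\]
By \eqref{interlace}, we have $K_x^0-K_x^1\in\{0,1\}$.

Let $z=ab$, $\chi(\eta)=b^{|\eta|}$ and $\chi'(\zeta)=b^{-|\zeta|}$. By \eqref{def of wt},
\begin{equation}\label{wt as cdf}
\wt(m,\eta,\zeta)=\mathrm{const}\cdot\chi(\eta)\,\chi'(\zeta)\,z^m\,\PP(\mathcal M(\eta,\zeta)\le m).
\end{equation}
For $z<1$, Lemma~\ref{Lem_paths} and summation over $m$ give
\begin{equation}\label{max formula}
\mu(\eta)\ \propto\ \chi(\eta)F(\eta),\qquad F(\eta):=\sum_\zeta\chi'(\zeta)\,\EE\,z^{\mathcal M(\eta,\zeta)} .
\end{equation}
Now vary $z$ through $a$, keeping $q,b,c,d$ fixed. Since $\mathcal M\ge0$ and $\PP(\mathcal M>m)=O(q^m)$, the function $F(\eta)$ is positive and analytic for $0<z<1/q$. By analytic continuation, \eqref{max formula} holds on this whole interval.

\emph{Step 3: nested events.} Let $1<z<1/q$ and $i<j$. Fix the other coordinates of $\eta$, and write $\mathcal M^{\sigma\sigma'}$ and $F^{\sigma\sigma'}$ for the values at $(\eta_i,\eta_j)=(\sigma,\sigma')$.

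Fix $\zeta$ and the labels. Changing $\eta_i$ from $1$ to $0$ raises $\mathcal M_x$ by one for $x$ in a set $I$, and leaves the other $\mathcal M_x$ unchanged. Here $I=\{x\ge i\}$ if $K_i^0=K_i^1+1$, and $I=\{x>i\}$ otherwise. Changing $\eta_j$ does the same with a set $I'\subseteq\{x\ge j\}\subseteq I$, and the two effects add.

Let $\mathcal A$ be the event that, for $\eta_i=\eta_j=1$, the maximum is attained at some $x\in I$. Define $\mathcal B$ in the same way with $I'$. Then $\mathcal B\subseteq\mathcal A$, and
\[
\mathcal M^{01}=\mathcal M^{11}+1_{\mathcal A},\qquad \mathcal M^{10}=\mathcal M^{11}+1_{\mathcal B},\qquad \mathcal M^{00}\ge\mathcal M^{11}+1_{\mathcal A}+1_{\mathcal B}.
\]
Let $\widehat\EE$ denote the normalised average over $\zeta$ and the labels with the weight $\chi'(\zeta)z^{\mathcal M^{11}}$. Nested events are nonnegatively correlated under any probability measure. Since $z>1$, we obtain
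\[
\frac{F^{00}}{F^{11}}\ge\widehat\EE\big[z^{1_{\mathcal A}}z^{1_{\mathcal B}}\big]\ge\widehat\EE\big[z^{1_{\mathcal A}}\big]\,\widehat\EE\big[z^{1_{\mathcal B}}\big]=\frac{F^{01}}{F^{11}}\cdot\frac{F^{10}}{F^{11}} .
\]
Hence $F$ satisfies the lattice condition, and so does $\mu$.

\emph{Step 4: the other end.} Put $z=1/(abcd\,q^{N-1})$, and consider the reflected system \eqref{reflection}. For $z<1$ it is in case (II). Let $g^*_{\sigma\tau}$ and $k^*_{\sigma\tau}$ be given by \eqref{def of g} with the original $q$, and with $c$ and $d$ exchanged. The quantities $g_{\sigma\tau}(h)$ and $\pi_h$ of the reflected system are
\[
-\frac{q^{-h}}{k^*_{\sigma\tau}}\,g^*_{\sigma\tau}(h)\qquad\text{and}\qquad\Big(\frac q{cd}\Big)^h\pi_h .
\]
The constant $k^*_{\sigma\tau}$ is a function of $\sigma$ times a function of $\tau$, and each height is a linear function of $(m,\eta,\zeta)$. The powers of $m$ combine to $\big(q^{1-N}/(abcd)\big)^m=z^m$. Hence the path weights of the reflected system again have the form \eqref{wt as cdf}, with $\mathcal M$ built from $g^*$. The factors $\chi,\chi'$ are now different products of positive one-site functions, and they do not involve $b$.

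Since $|d|\ge q$, Steps 1--3 apply without change, with $z$ varied through $b$. They give the lattice condition for $1<z<1/q$, that is, for $q<abcd\,q^{N-1}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_FKG}}

First assume \eqref{strong contact}. Fix $q,b,c,d$, and write $\mu_n^a$ for the stationary measure on $n$ sites. Call the pair $(a,n)$ \emph{uphill} if $n\ge1$ and $ab>1>abcd\,q^{n-1}$. We show by induction on $n$ that $\mu_n^a$ then satisfies the lattice condition.

Solving \eqref{rec J} and \eqref{rec a} gives
\begin{equation}\label{mixture}
\mu_n^a(\sigma w)=p(\sigma)\,\mu_{n-1}^a(w)+l(\sigma)\,\mu_{n-1}^{aq}(w),
\end{equation}
where
\[
\big(p(0),p(1)\big)=\frac{J}{\alpha a-\gamma}\,(a,1),\qquad \big(l(0),l(1)\big)=\frac{\kappa}{\alpha a-\gamma}\,(\gamma,\alpha).
\]
Here $\alpha a-\gamma=\alpha a(1+c)>0$. If $(a,n)$ is uphill, then $p$ and $l$ are positive by Lemma~\ref{Lem_rec}. Their odds are $p(1)/p(0)=1/a$ and $l(1)/l(0)=1/(a|c|)$. Writing $R_n^a=\mu_n^{aq}/\mu_n^a$, we obtain
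\begin{equation}\label{odds}
\frac1a\le\frac{\mu_n^a(1w)}{\mu_n^a(0w)}=\frac{p(1)+l(1)R_{n-1}^a(w)}{p(0)+l(0)R_{n-1}^a(w)}\le\frac1{a|c|},
\end{equation}
and the middle expression is strictly increasing in $R_{n-1}^a(w)$. Under the lattice condition, the odds in \eqref{odds} increase with $w$. This proves the following implication.
\begin{itemize}
\item[$(\ast)$] If $(a,n)$ is uphill and $\mu_n^a$ satisfies the lattice condition, then $R_{n-1}^a$ is increasing.
\end{itemize}

The lattice condition is empty for $n=1$. Let $(a,n)$ be uphill with $n\ge2$. If $ab\le1/q$ or $abcd\,q^{n-1}\ge q$, then Lemma~\ref{Lem_ends} applies. Otherwise both $(a,n-1)$ and $(aq,n-1)$ are uphill. By the induction hypothesis, $\mu_{n-1}^a$ and $\mu_{n-1}^{aq}$ satisfy the lattice condition. By $(\ast)$, the functions $R_{n-2}^a$ and $R_{n-2}^{aq}$ are increasing.

We claim that $R_{n-1}^a$ is increasing too. Let $p',l'$ and $p'',l''$ be the positive coefficients in \eqref{mixture} for $(a,n-1)$ and $(aq,n-1)$, respectively. Then
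\[
R_{n-1}^a(\sigma w)=\frac{p''(\sigma)+l''(\sigma)R_{n-2}^{aq}(w)}{p'(\sigma)/R_{n-2}^a(w)+l'(\sigma)},
\]
which is increasing in $w$. It is also increasing in $\sigma$, since by \eqref{odds} and $|c|\ge q$,
\[
\frac{\mu_{n-1}^a(1w)}{\mu_{n-1}^a(0w)}\le\frac1{a|c|}\le\frac1{aq}\le\frac{\mu_{n-1}^{aq}(1w)}{\mu_{n-1}^{aq}(0w)} .
\]

Now regard the two terms of \eqref{mixture} as one positive function on $\{0,1\}^{n+1}$:
\[
\Psi(0,\sigma,w)=p(\sigma)\mu_{n-1}^a(w),\qquad \Psi(1,\sigma,w)=l(\sigma)\mu_{n-1}^{aq}(w).
\]
Each term satisfies the lattice condition in $(\sigma,w)$. Their ratio $l(\sigma)R_{n-1}^a(w)/p(\sigma)$ is increasing. Hence $\Psi$ satisfies the lattice condition in every pair of coordinates. Summing over the first coordinate completes the induction.

Next, take any generic parameters with $\Theta<0$, so that $ab>1>abcd\,q^{N-1}$. Write $c=c_0q^k$ and $d=d_0q^{k'}$, with integers $k,k'\ge0$ and $c_0,d_0\in(-1,-q]$. The system with parameters $(q,a,b,c_0,d_0)$ on $N+k+k'$ sites has the same two factors in \eqref{def of Theta}, so it satisfies the lattice condition. By \eqref{rec c}, summing out the first site with the positive weights $(1,|c_0|)$ replaces $c_0$ by $c_0q$, up to normalisation. By symmetry, a weighted sum over the last site replaces $d_0$ by $d_0q$. After $k$ steps of the first kind and $k'$ of the second, we arrive at $\mu$. Each step preserves the lattice condition.

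Finally, every parameter point with $\Theta\le0$ is a limit of generic points with $\Theta<0$. Hence \eqref{lattice} holds throughout the uphill regime. \qed

\subsection{Proof of Proposition~\ref{Prop_sharp}}

A measure that is both negatively and positively associated satisfies $\EE\prod_{i\in S}\eta_i=\prod_{i\in S}\EE\eta_i$ for all $S$, so it is a product measure. By Theorems~\ref{Thm_NA} and~\ref{Thm_FKG}, it therefore remains only to show that $\Theta=0$ whenever $\mu$ is a product measure.

Suppose that $\mu$ is a product measure and that $abcd\,q^{N-1}\ne1$. Then $J\ne0$. For generic parameters this is Lemma~\ref{Lem_rec}. Otherwise some bond or boundary can be crossed only from left to right, and so $J>0$.

By \eqref{rec J}, $\mu_{N-1}$ then equals both the marginal of $\mu$ on the first $N-1$ sites and its marginal on the last $N-1$ sites. Hence all sites have the same density $\rho\in(0,1)$. Computing the current at the two boundaries and in the bulk gives
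\[
\alpha(1-\rho)-\gamma\rho=(1-q)\rho(1-\rho)=\beta\rho-\delta(1-\rho).
\]
These equations say that $(1-\rho)/\rho$ and $\rho/(1-\rho)$ are positive roots of the first and second polynomial in \eqref{def of abcd}, respectively. Thus they equal $a$ and $b$. It follows that $ab=1$, and so $\Theta=0$. \qed

\begin{thebibliography}{99}

\bibitem{BLD23} G.~Barraquand and P.~Le Doussal, \emph{Stationary measures of the KPZ equation on an interval from Enaud--Derrida's matrix product ansatz representation}, J. Phys. A \textbf{56} (2023), 144003.

\bibitem{BBL09} J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{BLV16} P.~Br\"and\'en, M.~Leander and M.~Visontai, \emph{Multivariate Eulerian polynomials and exclusion processes}, Combin. Probab. Comput. \textbf{25} (2016), 486--499.

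\bibitem{Br24} W.~Bryc, \emph{Stationary distribution of open asymmetric simple exclusion processes on an interval as a marginal of a two-layer ensemble}, preprint (2024).

\bibitem{BJO25} S.-S.~Byun, Y.-G.~Jung and J.~Oh, \emph{Spectral analysis of $q$-deformed unitary ensembles with the Al-Salam--Carlitz weight}, arXiv:2507.18042.

\bibitem{CK24} I.~Corwin and A.~Knizel, \emph{Stationary measure for the open KPZ equation}, Comm. Pure Appl. Math. \textbf{77} (2024), 2183--2267.

\bibitem{DE93} B.~Derrida and M.~R.~Evans, \emph{Exact correlation functions in an asymmetric exclusion model with open boundaries}, J. Phys. I France \textbf{3} (1993), 311--322.

\bibitem{DEHP93} B.~Derrida, M.~R.~Evans, V.~Hakim and V.~Pasquier, \emph{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A \textbf{26} (1993), 1493--1517.

\bibitem{ED04} C.~Enaud and B.~Derrida, \emph{Large deviation functional of the weakly asymmetric exclusion process}, J. Stat. Phys. \textbf{114} (2004), 537--562.

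\bibitem{FM92} T.~Feder and M.~Mihail, \emph{Balanced matroids}, Proc. 24th ACM Symposium on Theory of Computing (1992), 26--38.

\bibitem{Fl80} P.~Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. \textbf{32} (1980), 125--161.

\bibitem{FKG71} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem{GV18} K.~Garbe and J.~Vondr\'ak, \emph{Concentration of Lipschitz functions of negatively dependent variables}, arXiv:1804.10084.

\bibitem{KN10} J.~Kahn and M.~Neiman, \emph{Negative correlation and log-concavity}, Random Structures Algorithms \textbf{37} (2010), 367--388.

\bibitem{KR80} S.~Karlin and Y.~Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. \textbf{10} (1980), 467--498.

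\bibitem{Li75} T.~M.~Liggett, \emph{Ergodic theorems for the asymmetric simple exclusion process}, Trans. Amer. Math. Soc. \textbf{213} (1975), 237--261.

\bibitem{Li02} T.~M.~Liggett, \emph{Negative correlations and particle systems}, Markov Process. Related Fields \textbf{8} (2002), 547--564.

\bibitem{NS24} E.~Nestoridi and D.~Schmid, \emph{Approximating the stationary distribution of the ASEP with open boundaries}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{SY26a} D.~Schmid and Z.~Yang, \emph{Sharp approximations for the stationary measures of the open ASEP I: The shock region}, arXiv:2610.37639.

\bibitem{SY26b} D.~Schmid and Z.~Yang, \emph{Sharp approximations for the stationary measures of the open ASEP III: The fan region}, arXiv:2610.37620.

\bibitem{SY26c} D.~Schmid and Z.~Yang, \emph{Stationary measures of the open KPZ equation: A short proof}, arXiv:2610.37618.

\bibitem{Sp83} H.~Spohn, \emph{Long range correlations for stochastic lattice gases in a non-equilibrium steady state}, J. Phys. A \textbf{16} (1983), 4275--4291.

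\bibitem{UW05} M.~Uchiyama and M.~Wadati, \emph{Correlation function of asymmetric simple exclusion process with open boundaries}, J. Nonlinear Math. Phys. \textbf{12} (2005), 676--688.

\bibitem{Vi83} G.~Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux g\'en\'eraux}, lecture notes, UQAM, 1983.

\bibitem{Wa11} D.~G.~Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. \textbf{48} (2011), 53--84.

\end{thebibliography}

\end{document}
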